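# A short proof of the critical exponent gap for Veech groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solan proved that, in each genus, the critical exponents of non-lattice Veech groups are bounded away from 1. We give a short proof that uses no classification of invariant measures or orbit closures, no algebraic hulls and no entropy theory. Every non-closed orbit carries a natural function whose logarithm is subharmonic. We show that limits of these functions have a drift that is incompatible with an invariant probability measure.

## 1. Introduction

Let $G=\mathrm{SL}_2(\mathbb R)$. The *Veech group* of a translation surface is its stabilizer $\Gamma<G$. It is discrete, and its critical exponent is
$$\delta(\Gamma)=\limsup_{R\to\infty}\frac1R\log\#\{\gamma\in\Gamma: d(o,\gamma o)\le R\}\le 1,$$
where $o$ is a point of the hyperbolic plane of curvature $-1$.

**Theorem (Solan [So1]).** *For every genus there is $\varepsilon>0$ such that the Veech group $\Gamma$ of any translation surface of that genus either is a lattice or satisfies $\delta(\Gamma)\le1-\varepsilon$.*

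### Previous work

McMullen [Mc1] and Hubert–Schmidt [HS] constructed infinitely generated Veech groups. Lehnert [L] proved that $1/2<\delta<1$ for a family of Hubert–Schmidt examples.

The only proof of the uniform gap that I know is Solan's. It combines:

- the measure classification of Eskin–Mirzakhani [EMi];
- the isolation theorem of Eskin–Mirzakhani–Mohammadi [EMM];
- the computation of algebraic hulls by Eskin–Filip–Wright [EFW], together with structure theorems for affine invariant manifolds;
- the theory of leafwise dimension and additive Margulis functions from [So2].

It then splits into cases according to the field of definition and the dimension of a limiting affine manifold.

### What is new

We prove the full theorem without any of these ingredients, and without trace fields. As in [So1], the constant $\varepsilon$ is not effective.

Write $K=\mathrm{SO}(2)$ and $a_t=\mathrm{diag}(e^t,e^{-t})$. Beyond textbook material, we use only four classical results.

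**(Q1)** (Elstrodt–Patterson–Sullivan [Su, §2].) If $\Gamma<G$ is discrete and torsion-free and $\delta(\Gamma)\ge1/2$, then the infimum of $\|\nabla\varphi\|_2^2/\|\varphi\|_2^2$ over nonzero $\varphi\in C_c^\infty(K\backslash G/\Gamma)$ is $\delta(\Gamma)(1-\delta(\Gamma))$.

**(Q2)** (Eskin–Masur [EMa, Lemma 7.5], in the form of [A, Lemma 2.10].) On each stratum of area-one surfaces there are a continuous, proper, $K$-invariant function $V>0$ and constants $t,b>0$ such that $\int_KV(a_t\kappa y)\,d\kappa\le V(y)/8+b$ for all $y$.

**(Q3)** (Smillie; see [SW].) If a $G$-orbit is closed in its stratum, then its Veech group is a lattice.

**(Q4)** (Masur [Ma].) Every translation surface has cylinders in a dense set of directions. We need only two non-parallel cylinders.

### Outline and credit

In §3 we attach to each non-closed orbit a function $F\not\equiv0$, its *defect*. It measures the failure of an integral linear map to preserve holomorphic forms. In §4 we show that rescaled defects have nonzero limits $f$ of polynomial growth. We also show that, under one extra condition, $\log f$ satisfies a strict sub-mean-value inequality. In §5, a sequence of counterexamples with $\delta\to1$ yields a $G$-invariant probability measure on these limits, and the extra condition holds almost everywhere. Then $\log f$ drifts upward along a reversible stationary random walk, which is impossible.

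Seeking an impossible invariant measure on a compact extension is the strategy of [So1], which follows [EFW] and [BFMS]. Lemma 2 is a version of the easy converse to Möller's real multiplication and torsion theorems (see [W]), and its mechanism goes back to McMullen [Mc2]. The use of subharmonicity comes from the theorem of the fixed part in Hodge theory, which Filip [Fi] adapted to invariant measures on strata. Lemma 1 is a form of Forni's inequality [Fo]. The ideal in Lemma 3 is a variant of the Bautin ideal (compare [FY]).

## 2. Setting

In genus one every Veech group is a lattice. Each higher genus has finitely many strata, so we fix one stratum. Let $S$ be the underlying surface and $\Sigma\subset S$ the set of zeros. Let $\mathcal T$ be the space of area-one surfaces in the stratum, marked by $(S,\Sigma)$.

Choose a torsion-free finite-index subgroup $M$ of the mapping class group of $(S,\Sigma)$ that fixes $\Sigma$ pointwise. It acts freely and properly discontinuously on $\mathcal T$, commuting with $G$. We work in the finite cover $\mathcal H=\mathcal T/M$ of the stratum. Stabilizers of points of $\mathcal H$ are torsion-free and have finite index in the corresponding Veech groups. It suffices to prove the theorem for these stabilizers, and (Q2) and (Q3) hold on $\mathcal H$.

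**The group.** Let $\|g\|$ denote the operator norm and $I$ the identity of $G$. For $z$ in the unit disc $\mathbb D$, let $g_z\in G$ be the map
$$u\mapsto (u+z\bar u)/\sqrt{1-|z|^2}$$
of $\mathbb C=\mathbb R^2$. Each $g\in G$ is uniquely $\kappa g_z$ with $\kappa\in K$, and $\|g_z\|^2=(1+|z|)/(1-|z|)$.

Fix $t$ as in (Q2). Let $m$ be the law of $\kappa a_t\kappa'$, where $\kappa,\kappa'$ are independent and uniform in $K$. This measure is invariant under $g\mapsto g^{-1}$. Under $m$, the coordinate $z$ is uniform on the circle $|z|=\tanh t$.

**Cohomology.** Put $H=H^1(S;\mathbb C)$ and $H_{\rm rel}=H^1(S,\Sigma;\mathbb C)$, with the natural map $p:H_{\rm rel}\to H$. Let $\langle\cdot,\cdot\rangle$ be the bilinear intersection form on $H$, extended to relative classes through $p$.

A surface $x$ has a period vector $\omega_x\in H_{\rm rel}$. The classes of its holomorphic forms make up a Lagrangian subspace $E_x\subset H$, and $H=E_x\oplus\overline{E_x}$. The *Hodge norm* is given on $E_x$ by $\|\alpha\|_x^2=\frac i2\langle\alpha,\bar\alpha\rangle$. It is extended to $H$ so that the two summands are orthogonal and conjugation is an isometry.

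We use the length–area inequality: for a holomorphic form $\alpha$ and an embedded annulus $R$ in $x$,
$$\inf_\gamma\int_\gamma|\alpha|\le \frac{\|\alpha\|_x}{\sqrt{\operatorname{mod}R}},\tag{1}$$
where $\gamma$ ranges over the simple core curves of $R$.

**Period coordinates.** Triangulate $x\in\mathcal T$ by saddle connections. Consider the classes $w\in H_{\rm rel}$ whose values on the edges make all triangles nondegenerate and positively oriented. Let $U$ be the component of this open set containing $\omega_x$.

Gluing the triangles gives a holomorphic family of marked translation surfaces over $U$, of varying area. The set $U$ is $\mathrm{GL}_2^+(\mathbb R)$-invariant, the construction is equivariant, and each $y\in\mathcal T$ near $x$ arises from $w=\omega_y$. We denote the surface with periods $w$ simply by $w$. The space $E_w$, together with the relative periods of its forms, varies holomorphically with $w$.

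**Cylinders.** Let $N(x)\subset H^1(S;\mathbb R)$ be the space of classes that vanish on the core curves of all cylinders of $x$. It is defined over $\mathbb Q$. The assignment $x\mapsto N(x)$ is $G$-invariant and $M$-equivariant. It is Borel, because cylinders persist under small deformations.

**Lemma 1.** *For $v\in H$ and $g\in G$ we have $\|v\|_{gx}\le\|g\|\,\|v\|_x$. For nonzero $v\in N(x)$,*
$$e^{-t}\|v\|_x<\|v\|_{a_tx}<e^t\|v\|_x .$$

*Proof.* It suffices to treat real $v$ and $g=a_s$. Up to a fixed factor, the Hodge norm is the least $L^2$ norm of a closed form in the class, and the harmonic form attains it.

Write the harmonic form of $v$ on $x$ as $P\operatorname{Re}\omega_x+Q\operatorname{Im}\omega_x$. Its squared $L^2$ norm on $a_sx$ is $e^{-2s}\int P^2+e^{2s}\int Q^2$. Hence $\|v\|_{a_sx}\le e^{|s|}\|v\|_x$.

For $s\neq0$, equality forces $P\equiv0$ or $Q\equiv0$, so the meromorphic function $P-iQ$ is constant. A nonzero real form with constant coefficients cannot vanish on two non-parallel core curves. By (Q4), the inequality is therefore strict on $N(x)\setminus\{0\}$. Apply it with $s=t$ at $x$ and with $s=-t$ at $a_tx$. ∎

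## 3. The defect of a non-closed orbit

Let $O\subset\mathcal T$ be the full preimage of a $G$-orbit in $\mathcal H$. For $y\in\mathcal T$ define $\Pi_y:H\to H_{\rm rel}$ by
$$\Pi_yv=\langle v,\operatorname{Im}\omega_y\rangle\operatorname{Re}\omega_y-\langle v,\operatorname{Re}\omega_y\rangle\operatorname{Im}\omega_y .$$
Its image is the span of $\operatorname{Re}\omega_y$ and $\operatorname{Im}\omega_y$. We have $\Pi_{gy}=\Pi_y$ for $g\in G$, and $\Pi_{\psi y}=\psi\Pi_y\psi^{-1}$ for $\psi\in M$.

Consequently, the matrix entries of $\Pi_y$ in integral bases generate the same subgroup of $\mathbb R$ for all $y\in O$. Choose a $\mathbb Z$-basis $\lambda_1,\dots,\lambda_r$ of this subgroup. Then
$$\Pi_y=\sum_j\lambda_jA_{j,y}\qquad(y\in O)$$
for unique *integral* maps $A_{j,y}:H\to H_{\rm rel}$. The $\lambda_j$ are linearly independent over $\mathbb Q$, so each family $A_y=A_{j,y}$ inherits the following properties from $\Pi_y$.

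- **(A1)** $A_{gy}=A_y$ and $A_{\psi y}=\psi A_y\psi^{-1}$.
- **(A2)** $\langle A_yv,v'\rangle=\langle v,A_yv'\rangle$.
- **(A3)** If $W\subset H^1(S;\mathbb R)$ is defined over $\mathbb Q$ and $\langle W,\omega_y\rangle=0$, then $A_yW=0$.

Let $\operatorname{harm}_y(v)$ denote the harmonic form on $y$ in the class $v$.

**Lemma 2.** *Suppose $O$ is not closed. Then for one of the families $A_y=A_{j,y}$ and some $k\in\{1,2\}$, the $k$-linear form $B_y$ on $H$ defined below has nonzero restriction to $E_y$ for some $y\in O$.*

- *If $k=2$, then $B_y(v,v')=\langle A_yv,v'\rangle$.*
- *If $k=1$, then $B_y(v)=(A_yv)(c)-\int_c\operatorname{harm}_y(pA_yv)$, where $c$ is a fixed embedded arc joining two distinct points of $\Sigma$. In this case, moreover, $pA_yE_y\subset E_y$ for all $y\in O$.*

*Proof.* Suppose not. The bilinear forms vanish on the Lagrangian $E_y$, so $pA_{j,y}$ preserves $E_y$ for all $j$ and all $y\in O$. Being real, it also preserves $\overline{E_y}$. By (A2) it is self-adjoint for the Hodge inner product. Its Hodge operator norm therefore equals its spectral radius, which is independent of $y\in O$ by (A1).

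The linear forms also vanish on $E_y$. Being real, they vanish on $H$. Thus $A_{j,y}v$ is the relative class of $\operatorname{harm}_y(pA_{j,y}v)$.

Now let $y_n\in O$ converge to $x\in\mathcal T$. Hodge norms and harmonic forms vary continuously, so the maps $A_{j,y_n}$ are bounded. They are integral, so they are constant along a subsequence. Along it, $\Pi_{y_n}=\Pi_x$.

Comparing images gives $\omega_{y_n}=g_n\omega_x$ for real matrices $g_n\to I$. Both surfaces have area one, so $g_n\in G$. Since periods are local coordinates, $y_n=g_nx$ for large $n$. Hence $x\in O$, and $O$ is closed, a contradiction. ∎

For each non-closed $O$, fix a choice as in Lemma 2. Define the **defect**
$$F(y)=\max\{|B_y(\alpha_1,\dots,\alpha_k)|:\ \alpha_i\in E_y,\ \|\alpha_i\|_y=1\}\qquad(y\in O).$$
When $k=1$, the form $B_y$ depends on $c$ only through its endpoints, which $M$ fixes. So in both cases (A1) shows that $F$ is invariant under $K$ and $M$. In particular, for every $y\in O$ the function $g\mapsto F(gy)$ is not identically zero. The definition of $B_y$ and (A2) also give:

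- **(B)** $B_y$ commutes with complex conjugation, and it vanishes whenever one of its arguments lies in $\ker A_y$.

## 4. Limits of defects

Defects of different orbits can degenerate, so we must rescale them before taking limits. The next lemma shows that rescaling preserves polynomial growth. The reason is that a rescaled limit in a holomorphic family is a finite combination of derivatives in the parameter.

**Lemma 3.** *Let $q$ range over a finite-dimensional complex normed space, let $\eta>0$, and put*
$$D=\{(q,z):z\in\mathbb D,\ |q-q_\infty|<\eta(1-|z|)\}.$$
*Let $\Phi:D\to\mathbb C^d$ be holomorphic with $|\Phi(q,z)|\le C/(1-|z|)$. Suppose that $q_n\to q_\infty$ and $\Phi(q_n,\cdot)\not\equiv0$.*

*Then, along a subsequence, there are $s_n>0$ such that $\Phi(q_n,\cdot)/s_n$ converges locally uniformly on $\mathbb D$ to a holomorphic map $\phi\not\equiv0$. Moreover, $|\phi(z)|=O((1-|z|)^{-L})$ for some $L$.*

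*Proof.* Let $(\mathcal O,\mathfrak m)$ be the Noetherian local ring of holomorphic germs at $q_\infty$. A $d$-tuple $\nu$ of compactly supported complex measures on $\mathbb D$ defines a germ
$$b_\nu(q)=\int\Phi(q,z)\cdot d\nu(z).$$
The ideal $\mathfrak a$ generated by all these germs is generated by finitely many of them, say the $b_{\nu_j}$. Put $s_n=\max_j|b_{\nu_j}(q_n)|$. For each $\nu$ we then have $|b_\nu(q_n)|\le C_\nu s_n$ for large $n$.

For each closed disc $\Delta\subset\mathbb D$, it follows that $\max_\Delta|\Phi(q_n,\cdot)|\le C_\Delta s_n$ for large $n$. Indeed, otherwise there would be positive numbers $s_n'\ge s_n$ for which $\Phi(q_n,\cdot)/s_n'$ is unbounded in $C(\Delta,\mathbb C^d)$. That sequence is weakly bounded, contradicting the uniform boundedness principle.

In particular, $s_n>0$ for large $n$. By Montel's theorem, a subsequence of $\Phi(q_n,\cdot)/s_n$ converges to some $\phi$. This limit is nonzero because $\max_j|\int\phi\cdot d\nu_j|=1$.

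For $u=\sum_j u_jb_{\nu_j}\in\mathfrak a$, put
$$\Lambda(u)=\lim_n \frac{u(q_n)}{s_n}=\sum_ju_j(q_\infty)\int\phi\cdot d\nu_j .$$
This linear functional vanishes on $\mathfrak m\mathfrak a$. By the Artin–Rees lemma, $\mathfrak a\cap\mathfrak m^L\subset\mathfrak m\mathfrak a$ for some $L$. So $\Lambda$ is induced by a linear functional on $\mathcal O/\mathfrak m^L$. In other words, there are constants $l_\beta$ such that $\Lambda(u)=\sum_{|\beta|<L}l_\beta\,\partial^\beta u(q_\infty)$.

Taking Dirac measures shows that the coordinates of $\Phi(\cdot,z)$ lie in $\mathfrak a$. Hence
$$\phi(z)=\sum_{|\beta|<L}l_\beta\,\partial_q^\beta\Phi(q_\infty,z).$$
Cauchy's estimates on the ball of radius $\eta(1-|z|)$ give the growth bound. ∎

**Proposition 4.** *Let $y_n\to x$ in $\mathcal T$, where each $y_n$ lies over a non-closed orbit. Along a subsequence, positive multiples of the functions $g\mapsto F(gy_n)$ converge locally uniformly to a continuous function $f:G\to[0,\infty)$ with the following properties.*

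**(a)** *$f>0$ almost everywhere, and $f(g)=O(\|g\|^L)$ for some $L$.*

**(b)** *If $\langle N(x),\omega_{y_n}\rangle=0$ for all large $n$, and $f(I)>0$, then $\int\log f\,dm>\log f(I)$.*

*Proof.* Pass to a subsequence on which $k$, and the arc $c$ if $k=1$, can be taken constant. Fix a norm on $\operatorname{Hom}(H,H_{\rm rel})$. Divide $A_{y_n}$, $B_{gy_n}$ and $F(gy_n)$ by the norm of $A_{y_n}$, and call the results $A_n$, $B_{n,g}$ and $F_n(g)$. We may assume that $A_n\to A_\infty$.

*Step 1: a holomorphic family.* Let $U$ be the period chart of $x$ from §2, and let $w\in U$. The Hermitian form $\frac i2\langle v,\bar v\rangle$ is positive on $E_w$ and negative on $\overline{E_x}$, so $H=E_w\oplus\overline{E_x}$. Let $\pi_w:H\to E_w$ be the projection along $\overline{E_x}$. It is holomorphic in $w$ and restricts to an isomorphism $E_x\to E_w$.

For $\alpha\in E_x$ we have $\pi_w\alpha-\alpha\in\overline{E_x}$, and so
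$$\|\pi_w\alpha\|_w^2=\|\alpha\|_x^2-\|\pi_w\alpha-\alpha\|_x^2.\tag{2}$$
It follows that $\|\pi_wv\|_w\le\|v\|_x$ and $\|\pi_wv\|_x\le\sqrt2\,\|v\|_x$ for all $v\in H$.

Take the parameter $q=(A,\xi,\xi')\in\operatorname{Hom}(H,H_{\rm rel})\times H_{\rm rel}\times H_{\rm rel}$. Whenever $w=\xi+z\xi'$ lies in $U$, define a $k$-linear form $\Phi(q,z)$ on the fixed space $E_x$ by
$$
\begin{aligned}
\Phi(q,z)(\alpha_1,\alpha_2)&=\langle A\pi_w\alpha_1,\pi_w\alpha_2\rangle&&(k=2),\\
\Phi(q,z)(\alpha_1)&=(A\pi_w\alpha_1)(c)-\int_c\pi_w\,pA\,\pi_w\alpha_1&&(k=1).
\end{aligned}
$$
The integrand is regarded as a holomorphic form on $w$. Thus $\Phi$ is holomorphic in $(q,z)$.

Put $q_n=(A_n,\omega_{y_n},\overline{\omega_{y_n}})$ and $q_\infty=(A_\infty,\omega_x,\overline{\omega_x})$. For every $z\in\mathbb D$, the surface $w_n(z)=\omega_{y_n}+z\overline{\omega_{y_n}}$ is a rescaling of $g_zy_n$. Therefore $\Phi(q_n,z)$ is the pullback of $B_{n,g_z}$ by $\pi_{w_n(z)}$. For $k=1$ this uses the fact that $pA_n$ preserves $E_{w_n(z)}$.

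For a $k$-linear form $\Psi$ on $E_x$, set
$$|\Psi|_w=\max_{\alpha_i\ne0}\frac{|\Psi(\alpha_1,\dots,\alpha_k)|}{\prod_i\|\pi_w\alpha_i\|_w}.$$
This norm depends continuously on $w$, and
$$F_n(g_z)=|\Phi(q_n,z)|_{w_n(z)}.\tag{3}$$
In particular, $\Phi(q_n,\cdot)$ is a nonzero holomorphic map on $\mathbb D$. So $F_n$ is continuous and positive almost everywhere.

*Step 2: the bound needed for Lemma 3.* On each triangle, the derivative of the affine map from $x$ to $w$ depends linearly on $w$. Choose $\eta$ so small that, for $(q,z)\in D$, each of these derivatives is within $(1-|z|)/2$ of the map $u\mapsto u+z\bar u$ in operator norm. Each derivative then preserves orientation and has singular values in $[(1-|z|)/2,\,2]$. Since $D$ is connected, $w\in U$, and the piecewise affine map from $x$ to $w$ is $4/(1-|z|)$-quasiconformal.

By the bounds following (2), every term of $\Phi$ other than the integral over $c$ is bounded on $D$. The same bounds show that the holomorphic form $\beta=\pi_wpA\pi_w\alpha_1$ has bounded norm $\|\beta\|_w$ when $\|\alpha_1\|_x=1$.

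To bound $\int_c\beta$, fix a topological disc in $S$ containing $c$, and an annulus $R$ in this disc surrounding $c$. On $w$, the modulus of $R$ is at least a constant times $1-|z|$. By (1), some core curve $\gamma$ of $R$ satisfies $\int_\gamma|\beta|=O((1-|z|)^{-1/2})$. The maximum principle for a primitive of $\beta$ on the disc gives $|\int_c\beta|\le\int_\gamma|\beta|$. Hence $|\Phi(q,z)|\le C/(1-|z|)$ on $D$.

*Step 3: proof of (a).* Let $s_n$ and $\phi$ be given by Lemma 3, and put $w(z)=\omega_x+z\overline{\omega_x}$. By (3), $F_n/s_n$ converges locally uniformly to
$$f(\kappa g_z)=|\phi(z)|_{w(z)}.$$
This function is continuous. It is positive almost everywhere because $\phi$ has isolated zeros. For $\alpha\in E_x$, Lemma 1 gives
$$\|\alpha\|_x\le\|\pi_{w(z)}\alpha\|_x\le\|g_z\|\,\|\pi_{w(z)}\alpha\|_{w(z)}.$$
So $f(g_z)\le\|g_z\|^k|\phi(z)|_{\omega_x}$. Since $(1-|z|)^{-1}\le\|g_z\|^2$, this proves (a).

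*Step 4: proof of (b).* Choose unit vectors $\alpha_1,\dots,\alpha_k\in E_x$ with $|\phi(0)(\alpha_1,\dots,\alpha_k)|=f(I)$. Then
$$\log f(g_z)\ \ge\ \log|\phi(z)(\alpha_1,\dots,\alpha_k)|+\sum_i\log\frac1{\|\pi_{w(z)}\alpha_i\|_{w(z)}}.$$
Average over the circle $|z|=\tanh t$. The first term on the right is subharmonic, so its average is at least $\log f(I)$. The remaining terms are continuous, and they are nonnegative by (2).

Suppose that the conclusion of (b) fails. Then these remaining terms vanish on the circle. By (2), $\pi_{w(z)}\alpha_i=\alpha_i$ on the circle, and hence on all of $\mathbb D$ by holomorphy. Thus $\alpha_i$ is the class of a holomorphic form of norm one on *every* surface $gx$.

Any cylinder of $x$ has arbitrarily large modulus on suitable surfaces $gx$. By (1), $\alpha_i$ vanishes on its core curve. So $\alpha_i\in N(x)\otimes\mathbb C$. The hypothesis of (b) and (A3) now give $A_n\alpha_i=0$ for large $n$.

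Write $\alpha_i=\alpha_{i,n}+\overline{\beta_{i,n}}$ with $\alpha_{i,n},\beta_{i,n}\in E_{y_n}$. Since $y_n\to x$, we have $\beta_{i,n}\to0$. By (B),
$$|B_{n,I}(\alpha_{1,n},\dots,\alpha_{k,n})|=|B_{n,I}(\beta_{1,n},\dots,\beta_{k,n})|=o(F_n(I)).$$
The vectors $\pi_{\omega_{y_n}}\alpha_i$ and $\alpha_{i,n}$ both lie in $E_{y_n}$ and both tend to $\alpha_i$. Therefore also
$$\Phi(q_n,0)(\alpha_1,\dots,\alpha_k)=o(F_n(I)).$$
Divide by $s_n$ and let $n\to\infty$. This gives $\phi(0)(\alpha_1,\dots,\alpha_k)=0$, contradicting $f(I)>0$. ∎

## 5. Proof of the theorem

Suppose that there are points $x_n\in\mathcal H$ whose stabilizers $\Gamma_n$ are not lattices and satisfy $\delta(\Gamma_n)\to1$. By (Q3), their orbits are not closed. Let $Y\subset\mathcal T$ be the preimage of the union of these orbits. The defect $F$ is defined on $Y$.

### Step 1: the space of limits

We record two pieces of data at each $y\in Y$.

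The first is the function $f_y(g)=F(gy)$. It lies in the space $\mathcal F$ of continuous functions $G\to[0,\infty)$ that are positive almost everywhere, taken modulo positive scalars. Normalize such functions by $\max_{\|g\|\le2}f(g)=1$ and use locally uniform convergence. Then $\mathcal F$ is separable and metrizable. The group $G$ acts on it continuously by $(gf)(g')=f(g'g)$, and we let $M$ act trivially.

The second keeps track of the hypothesis of Proposition 4(b). Let
$$\mathcal P=\prod_W\Big(\mathbb P\big(\operatorname{Hom}(W,\mathbb R^2)\big)\sqcup\{0\}\Big),$$
where $W$ runs over the countably many subspaces of $H^1(S;\mathbb R)$ defined over $\mathbb Q$. In each factor, $0$ is an *isolated* point. The space $\mathcal P$ is compact and metrizable. The group $G$ acts on it through $\mathbb R^2$, and $M$ acts through cohomology. Define $h(y)\in\mathcal P$ by letting $h_W(y)$ be the class of the map
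$$W\to\mathbb C=\mathbb R^2,\qquad v\mapsto\langle v,\omega_y\rangle.$$

The map $y\mapsto(y,h(y),f_y)$ from $Y$ to $\mathcal T\times\mathcal P\times\mathcal F$ is equivariant under $G$ and $M$. Let $\widetilde\Omega$ be the closure of its image. By Proposition 4, the projection $\widetilde\Omega\to\mathcal T$ is proper. Thus $\Omega=\widetilde\Omega/M$ is a locally compact, second countable $G$-space with a proper map to $\mathcal H$. Each orbit $Gx_n\cong G/\Gamma_n$ lifts equivariantly to $\Omega$.

By Proposition 4, every $\zeta=(x,h,f)\in\Omega$ has these two properties:

**(i)** $f(g)=O(\|g\|^L)$ for some $L$.

**(ii)** If $h_{N(x)}=0$ and $f(I)>0$, then $\int\log f\,dm>\log f(I)$.

For (ii), recall that $0$ is isolated. So $h_{N(x)}=0$ forces $\langle N(x),\omega_{y_n}\rangle=0$ eventually, along any sequence approximating $\zeta$.

### Step 2: an invariant probability measure on $\Omega$

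By (Q1), there are real $\varphi_n\in C_c^\infty(K\backslash G/\Gamma_n)$ with $\|\varphi_n\|_2=1$ and $\|\nabla\varphi_n\|_2\to0$. Regard them as $K$-invariant functions on $G/\Gamma_n$. Integrating along the flow $a_s$ and using $G=K\{a_s\}K$ gives
$$\|\varphi_n\circ g-\varphi_n\|_2\le2\log\|g\|\cdot\|\nabla\varphi_n\|_2 .$$
Let $\mu_n$ be the probability measure with density $\varphi_n^2$ on $G/\Gamma_n$, pushed forward to $\Omega$. By Cauchy–Schwarz, $\|g_*\mu_n-\mu_n\|\to0$ in total variation, locally uniformly in $g$.

We check that some mass stays in a compact set. Pull the function $V$ of (Q2) back to $\Omega$. The disjoint events
$$\{V(g\zeta)<V(\zeta)\}\qquad\text{and}\qquad\{V(g\zeta)>V(\zeta)\}$$
are exchanged by the involution $(\zeta,g)\mapsto(g\zeta,g^{-1})$. This involution preserves $\mu_n\times m$ up to $o(1)$ in total variation. So the first event has probability at most $1/2+o(1)$.

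If $V(\zeta)>8b$, then $\int V(g\zeta)\,dm(g)\le V(\zeta)/4$ by (Q2). By Markov's inequality, $V(g\zeta)<V(\zeta)$ then has $m$-probability at least $3/4$. Hence $\mu_n\{V>8b\}\le2/3+o(1)$.

The set $\{V\le8b\}$ is compact, so any weak-$*$ limit point of the $\mu_n$ is nonzero. It is also finite and $G$-invariant. Normalizing gives a $G$-invariant probability measure $\mu$ on $\Omega$.

### Step 3: $h_{N(x)}=0$ almost everywhere

Let $\Omega'$ be the invariant Borel set where $h_{N(x)}\ne0$. On $\Omega'$ write $h_{N(x)}=[\ell_1:\ell_2]$, where $\ell_1,\ell_2\in N(x)^*$ are not both zero. Along each $K$-orbit, both components are nonzero except at finitely many angles. By Fubini, both are nonzero almost everywhere on $\Omega'$.

At such points put
$$\rho(\zeta)=\|\ell_1\|_x/\|\ell_2\|_x\in(0,\infty),$$
using the norm dual to the Hodge norm on $N(x)$. The strict inequalities of Lemma 1 pass to dual norms, so
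$$\rho(a_t\zeta)=e^{2t}\,\frac{\|\ell_1\|_{a_tx}}{\|\ell_2\|_{a_tx}}>\rho(\zeta).$$
By invariance, $\arctan\rho(a_t\zeta)$ and $\arctan\rho(\zeta)$ have the same integral over $\Omega'$. Therefore $\mu(\Omega')=0$.

### Step 4: the contradiction

For each integer $L\geq1$, the condition $f(g)=O(\|g\|^{L-1})$ defines an invariant Borel subset of $\Omega$. By (i), one of these sets has positive measure. Remove $\Omega'$ from it, restrict $\mu$ to what remains, and renormalize. Each $f$ is positive almost everywhere on $G$, so invariance and Fubini give $f(I)>0$ for $\mu$-almost every $\zeta$.

Where $f(I)>0$, put
$$X(\zeta,g)=\log f(g)-\log f(I),\qquad \theta(\zeta)=\min\Big(1,\int X(\zeta,g)\,dm(g)\Big).$$
Put $\theta=0$ where $f(I)=0$. By (ii), $\int\theta\,d\mu>0$.

For every $g$ we have $\int\log f(g'g)\,dm(g')\ge\log f(g)+\theta(g\zeta)$. Iterating gives
$$\int X(\zeta,g)\,dm^{*n}(g)\ \ge\ \Theta_n(\zeta):=\sum_{j=0}^{n-1}\int\theta(g\zeta)\,dm^{*j}(g).\tag{4}$$
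These integrals make sense because $\log f$ is bounded above on compact sets. Also $0\le\Theta_n\le n$, and $\int\Theta_n\,d\mu=n\int\theta\,d\mu$.

We do not know that $X$ is integrable in $\zeta$, so let $X_n$ be its truncation to $[-Ltn,Ltn]$. The involution $(\zeta,g)\mapsto(g\zeta,g^{-1})$ preserves $\mu\times m^{*n}$ and changes the sign of $X_n$. Hence
$$\iint X_n\,dm^{*n}\,d\mu=0.\tag{5}$$

On the support of $m^{*n}$ we have $\|g\|\le e^{tn}$, and so $X(\zeta,g)\le C(\zeta)+(L-1)tn$. Let $Z_n$ be the set of $\zeta$ for which $X(\zeta,\cdot)$ exceeds $Ltn$ somewhere on this support. Then $\mu(Z_n)\to0$.

Off $Z_n$ we have $X_n\ge X$ on the support of $m^{*n}$, so $\int X_n\,dm^{*n}\ge\Theta_n$ by (4). On $Z_n$ we have $\int X_n\,dm^{*n}\ge-Ltn\ge\Theta_n-(Lt+1)n$. Substituting into (5) and dividing by $n$ gives
$$0\ \ge\ \int\theta\,d\mu-(Lt+1)\,\mu(Z_n).$$
The right side is positive for large $n$. This contradiction proves the theorem. ∎

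## References

[A] J. Athreya, *Quantitative recurrence and large deviations for Teichmüller geodesic flow*, Geom. Dedicata 119 (2006), 121–140.

[BFMS] U. Bader, D. Fisher, N. Miller, M. Stover, *Arithmeticity, superrigidity, and totally geodesic submanifolds*, Ann. of Math. 193 (2021), 837–861.

[EFW] A. Eskin, S. Filip, A. Wright, *The algebraic hull of the Kontsevich–Zorich cocycle*, Ann. of Math. 188 (2018), 281–313.

[EMa] A. Eskin, H. Masur, *Asymptotic formulas on flat surfaces*, Ergodic Theory Dynam. Systems 21 (2001), 443–478.

[EMi] A. Eskin, M. Mirzakhani, *Invariant and stationary measures for the SL(2,ℝ) action on moduli space*, Publ. Math. IHÉS 127 (2018), 95–324.

[EMM] A. Eskin, M. Mirzakhani, A. Mohammadi, *Isolation, equidistribution, and orbit closures for the SL(2,ℝ) action on moduli space*, Ann. of Math. 182 (2015), 673–721.

[Fi] S. Filip, *Semisimplicity and rigidity of the Kontsevich–Zorich cocycle*, Invent. Math. 205 (2016), 617–670.

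[Fo] G. Forni, *Deviation of ergodic averages for area-preserving flows on surfaces of higher genus*, Ann. of Math. 155 (2002), 1–103.

[FY] J.-P. Françoise, Y. Yomdin, *Bernstein inequalities and applications to analytic geometry and differential equations*, J. Funct. Anal. 146 (1997), 185–205.

[HS] P. Hubert, T. Schmidt, *Infinitely generated Veech groups*, Duke Math. J. 123 (2004), 49–69.

[L] R. Lehnert, *On the critical exponent of infinitely generated Veech groups*, arXiv:1404.2110.

[Ma] H. Masur, *Closed trajectories for quadratic differentials with an application to billiards*, Duke Math. J. 53 (1986), 307–314.

[Mc1] C. McMullen, *Teichmüller geodesics of infinite complexity*, Acta Math. 191 (2003), 191–223.

[Mc2] C. McMullen, *Billiards and Teichmüller curves on Hilbert modular surfaces*, J. Amer. Math. Soc. 16 (2003), 857–885.

[So1] O. N. Solan, *Orbits in Teichmüller dynamics admits a critical exponent gap*, arXiv:2411.09144.

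[So2] O. N. Solan, *Critical exponent gap and leafwise dimension*, arXiv:2404.00700.

[Su] D. Sullivan, *Related aspects of positivity in Riemannian geometry*, J. Differential Geom. 25 (1987), 327–351.

[SW] J. Smillie, B. Weiss, *Minimal sets for flows on moduli space*, Israel J. Math. 142 (2004), 249–260.

[W] A. Wright, *Translation surfaces and their orbit closures: an introduction for a broad audience*, EMS Surv. Math. Sci. 2 (2015), 63–108.
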